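\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{The solvable Baer--Suzuki theorem for elements of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an almost simple group and let $x\in G$ have order divisible by $4$. We prove that two conjugates of $x$ generate a nonsolvable group, unless $x$ is a pseudoreflection of order $4$ in $PGU(d,3)$. If the socle is not sporadic then, with the same exception, there is an involution $y$ such that $\gen{x,y}$ is not solvable. Combined with results of Guest, this determines, in every finite group, the conjugacy classes in which any two elements generate a solvable group. The twelfth power of an element of such a class lies in the solvable radical.
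\end{abstract}
\maketitle

\section{Introduction}

Guest \cite{G1} and, independently, Gordeev, Grunewald, Kunyavski\u{\i} and Plotkin \cite{GGKP} proved that an element $x$ of prime order $p\ge5$ in a finite group $G$ lies in the solvable radical $R(G)$ if and only if $\gen{x,x^g}$ is solvable for all $g\in G$. For other orders there are exceptions. Call an automorphism of a finite nonabelian simple group $S$ \emph{exceptional} if it is one of the following:
\begin{enumerate}
\item[(a)] a long root element, where $S\ne{}^2G_2(3)'$ is of Lie type over $\F_3$, or a short root element of $G_2(3)$;
\item[(b)] a pseudoreflection of order $3$ in $PGU(d,2)$, where $S=PSU(d,2)$;
\item[(c)] a pseudoreflection of order $4$ in $PGU(d,3)$, where $S=PSU(d,3)$.
\end{enumerate}
Here a pseudoreflection is the image of a matrix $\mathrm{diag}(\lambda,1,\dots,1)$. The following is \cite[Theorem A*]{G1} together with \cite[Theorem 1.4]{G2}.

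\begin{thm}[Guest]\label{guest}
Let $G$ be almost simple and suppose that the order of $x\in G$ is an odd prime, $6$ or $9$. If $x$ is not exceptional, then $\gen{x,x^g}$ is nonsolvable for some $g\in G$.
\end{thm}

When $x$ has prime order $p\ge5$, \cite[Theorem 1.3]{G2} gives more: $\gen{x,y}$ is nonsolvable for some involution $y\in G$. This is stronger because $\gen{x,x^y}$ has index at most $2$ in $\gen{x,y}$. None of these results applies to $2$-elements, and the problem for elements of order $4$ and $8$ is left open in \cite[\S1]{G2}. For a $2$-element it is known that four conjugates suffice \cite{FGG}, and that the second generator can be taken to have odd prime power order \cite{GL}. We extend the theorem on involutions to elements of order divisible by $4$, and we solve this problem.

\begin{thm}\label{inv}
Let $G$ be an almost simple group whose socle is not sporadic, and let $x\in G$ have order divisible by $4$. Then there is an involution $y\in G$ such that $\gen{x,y}$ is not solvable, unless $x$ is a pseudoreflection of order $4$ in $PGU(d,3)$.
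\end{thm}

\begin{thm}\label{conj}
Let $G$ be any almost simple group and let $x\in G$ have order divisible by $4$. Then there exists $g\in G$ such that $\gen{x,x^g}$ is not solvable, unless $x$ is a pseudoreflection of order $4$ in $PGU(d,3)$.
\end{thm}

The exception is genuine in both theorems. Theorems \ref{guest} and \ref{conj} lead to a criterion with no hypothesis on the group or on the element.

\begin{thm}\label{all}
Let $G$ be a finite group and $x\in G$. Then $\gen{x,x^g}$ is solvable for all $g\in G$ if and only if, for every component $L$ of $G/R(G)$, either $x^2$ centralizes $L$, or $x$ normalizes $L$ and induces an exceptional automorphism of $L$.
\end{thm}

\begin{cor}\label{twelve}
If $\gen{x,x^g}$ is solvable for all $g\in G$, then $x^{12}\in R(G)$. If moreover $x$ is a $2$-element, then $x^4\in R(G)$.
\end{cor}

Both exponents are best possible. For the first, take $G=PSU(3,3)^2$ and $x=(a,b)$, with $a$ a transvection and $b$ a pseudoreflection of order $4$.

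We pass to smaller groups by means of invariant subspaces, parabolic subgroups and root subgroups, following Guralnick and Saxl \cite{GS} and Guest \cite{G1,G2}. The obstacle in Theorem \ref{inv} is that an involution of a section need not lift to an involution. For example, a transvection of $Sp(2m,q)$, $q$ odd, commutes with its conjugate under any involution of that group. (So this case has to be excluded from part (3) of \cite[Theorem 1.3]{G2}; we do not use that theorem.) For $x$ of order $4$ we avoid the obstacle by looking for $y$ among the conjugates of $x^2$. The minimal cases are then mostly settled by an element of odd order inverted by $x^2$. Elements inverted by an involution are used for a related purpose in \cite{FGG}.

\section{Preliminaries}

We write $L^\epsilon(d,q)$ for $PSL(d,q)$ or $PSU(d,q)$ according as $\epsilon=+$ or $-$. We denote a primitive fourth root of unity by $i$, and a unipotent Jordan block of size $k$ by $J_k$. Character values and maximal subgroups of individual groups are taken from \cite{Atlas}.

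Until \S\ref{larger}, $S$ is a nonabelian simple group, $x\in\Aut(S)$ has order $4$, and
\[ t=x^2,\qquad G=S\gen{x}. \]
We call $x$ \emph{strong} if $\gen{x,y}$ is nonsolvable for some $y\in t^S$. We call $x$ \emph{good} if this holds for some involution $y\in S\cup t^S$. Both properties are preserved by inversion and by conjugation in $\Aut(S)$.

We say that $x$ \emph{reduces to} a nonabelian simple group $L$ if $L=H/N$ for $x$-invariant subgroups $N\trianglelefteq H\le S$, and $t$ acts nontrivially on $L$. Then $x$ induces an automorphism of $L$ of order $4$. If this automorphism is strong, then so is $x$. The same holds for good automorphisms, provided that the involutions of $L$ lift to involutions of $H$.

\begin{lem}\label{invert}
Suppose that $x$ is not strong and that $t$ inverts an element $z\in S$ of odd order. Let $G\le A\le\Aut(S)$.
\begin{enumerate}
\item[(a)] If $z$ has prime order $r$ and the Sylow $r$-subgroups of $S$ are cyclic, then $4$ divides $|N_G(\gen z):C_G(z)|$. In particular $r\equiv1\pmod4$.
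\item[(b)] $\gen{x^c,z}$ is solvable for all $c\in C_A(t)$. So if every solvable subgroup of $A$ containing $z$ lies in a subgroup $N$ with $C_N(t)$ cyclic, then $\gen x\trianglelefteq C_A(t)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $tz\in t^S$ and $\gen{x^c,tz}=\gen{x^c,z}$, which gives (b). For (a), put $H=\gen{x,z}$ and $\bar H=H/O_{r'}(H)$. As $H$ is solvable with cyclic Sylow $r$-subgroups, $\gen{\bar z}\trianglelefteq\bar H$. Since $x^2$ inverts $z$, the element $x$ induces an automorphism of order $4$ on $\gen{\bar z}$. By the Frattini argument, so does an element of $N_H(\gen z)$.
\end{proof}

\begin{remark}\label{fieldinv}
Let $t$ be a field automorphism, or a graph automorphism of $PSU(3,q)$. Then all involutions in $t\,\mathrm{Inndiag}(S)$ are conjugate \cite[4.9.1, 4.9.2]{GLS}. If $z\in C_S(t)$ is inverted by an involution $s\in C_S(t)$, then $ts$ inverts $z$. Hence $t$ inverts a conjugate of $z$.
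\end{remark}

\begin{lem}\label{wreath}
Suppose that $S$ has an $x$-invariant section $L_1\times L_2$ with $L_j\cong PSL(2,2^f)$, $f\ge2$. If $x$ interchanges the factors and $t$ induces a nontrivial inner automorphism, then $x$ is strong.
\end{lem}
\begin{proof}
The group $L_1$ has one class of involutions, and is generated by three involutions \cite{MSW}. A conjugate $y$ of $t$ can induce any prescribed involutions on $L_1$ and $L_2$. So we can choose $y$ such that $t$, $y$ and $y^x$ induce a generating triple of $L_1$.
\end{proof}

Now let $S$ be of Lie type over $\F_q$ in characteristic $p$. It arises from a simple algebraic group $\bG$ of adjoint type and a Steinberg endomorphism $F$. By the description of $\Aut(S)$ in \cite[\S2.5]{GLS}, and after inverting $x$ if necessary, $x$ has one of three types:
\begin{enumerate}
\item[(A)] $x$ is induced by an automorphism of the algebraic group $\bG$ that commutes with $F$;
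\item[(B)] $x$ is induced by a Steinberg endomorphism $\sigma$ commuting with $F$, and $\sigma^2=tF$, where $t$ is an automorphism of the algebraic group $\bG$;
\item[(C)] $x$ is induced by a Steinberg endomorphism $\sigma$ with $\sigma^4=F$.
\end{enumerate}
In type (B), a subgroup stable under $\sigma$ and $t$ is $F$-stable. We call $\sigma$ \emph{special} if it interchanges long and short roots. If $\sigma$ is not special, then $q$ is a square.

If $S$ is classical, $V$ denotes its natural module. For $S=P\Omega^+(8,q)$ we conjugate by triality so that $x$ preserves $V$. Let $S=L^\epsilon(d,q)$ and let $x$ be a graph automorphism of type (A). If $\epsilon=+$, then $x$ is the correlation defined by a nondegenerate bilinear form $B$, and $t$ is induced by the map $\hat t$ with $B(v,w)=B(w,\hat tv)$. If $\epsilon=-$, then $x$ is induced by a semilinear isometry $\hat x$, and we put $\hat t=\hat x^2$. In both cases $\hat t^2=\pm1$.

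\section{Proof of Theorem \ref{inv}}

\subsection{Small groups and field automorphisms}

\begin{lem}\label{L2}
If $S=PSL(2,q)$, then $x$ is strong.
\end{lem}
\begin{proof}
Write $q=q_0^k$ with $k\in\{1,2,4\}$, where $x$ induces $a\mapsto a^{q_0}$ on the field. Suppose that $q_0\ne3$, and let $r$ be an odd prime dividing $q_0^2-1$. Then $t$ inverts an element $z$ of order $r$. This is clear if $t\in PGL(2,q)$, and follows from Remark \ref{fieldinv} if $k=4$. Since $q_0\equiv\pm1\pmod r$, we have $|N_G(\gen z):C_G(z)|=2$, and Lemma \ref{invert}(a) applies.

Let $q=9$ and $k=2$. Either $x$ is a $4$-cycle in $S_6$ and reduces to $A_5\cong PSL(2,4)$, or $G=M_{10}$. In the latter case $t$ inverts an element of order $5$, whose solvable overgroups lie in a subgroup $5{:}4$. The only normal cyclic subgroup of order $4$ of the semidihedral group $C_G(t)$ lies in $S$. So Lemma \ref{invert}(b) applies.

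Let $q=81$ and $k=4$. By the Lang--Steinberg theorem we may take $x$ to be the standard field automorphism. Choose $a,b\in\F_9\setminus\F_3$ with $b\ne a,a^3$, and let $z$ have order $5$ and fix the points $a,b$ of the projective line. Then $t$ inverts $z$. A solvable subgroup of $S$ containing $z$ stabilizes $a$, $b$ or $\{a,b\}$. But $z^x$ has odd order and fixes only $a^3$ and $b^3$. So $\gen{z,z^x}$ is not solvable.
\end{proof}

\begin{lem}\label{alt}
If $S=A_n$, then $x$ is strong.
\end{lem}
\begin{proof}
By Lemma \ref{L2} we may assume that $n\ge7$. Then $x$ has a $4$-cycle and another cycle of length $1$, $2$ or $4$. So $x$ reduces to $A_5$, to $A_6$, or to a subgroup $PSL(2,7)$ of $A_8$ containing the product of the two $4$-cycles.
\end{proof}

\begin{lem}\label{field}
If $x$ has type \textup{(B)} or \textup{(C)} and $\sigma$ is not special, then $x$ is strong.
\end{lem}
\begin{proof}
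In type (C), take a $\sigma$-stable Borel subgroup and maximal torus. The $A_1$ subgroup of the highest root is $\sigma$-stable, so $x$ reduces to $PSL(2,q)$. We may therefore assume that $x$ has type (B).

Let $p$ be odd. Put $C=C_{\bG}(t)^\circ$, and let $T_0$ be a $\sigma$-stable maximal torus of $C$. Let $\mathfrak p$ be the $(-1)$-eigenspace of $t$ on the Lie algebra. In characteristic $0$, the $C$-module $\mathfrak p$ is irreducible or the sum of two dual irreducible modules (see \cite[\S8.6]{Kac}). Its weights are the same in odd characteristic. So the longest weights of $T_0$ on $\mathfrak p$ form a single orbit under $\pm W(C)$. Let $\lambda$ be one of them. By the Lang--Steinberg theorem we can choose $T_0$ so that the permutation of the weights induced by $\sigma$ preserves $\{\pm\lambda\}$.

The roots of $C_{\bG}(T_0)$ that restrict to $\lambda$ form one $\gen t$-orbit. If there are two of them, their sum is not a root, for otherwise $2\lambda$ would be a weight of $\mathfrak p$. Hence the roots restricting to $\pm\lambda$ give a subgroup stable under $\sigma$ and $t$. Either it has type $A_1$ and $t$ acts nontrivially, or it has type $A_1A_1$ and $t$ interchanges the factors. In the second case $F=t\sigma^2$ also interchanges them. Thus $x$ reduces to $PSL(2,q)$ or $PSL(2,q^2)$.

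Let $p=2$ and suppose that $t\in\bG$. Then $t\in\bG^\sigma$ fixes some chamber of the building of $\bG^\sigma$, but not every chamber. So it fixes a chamber and moves an adjacent one. The panel between them gives a $\sigma$-stable parabolic subgroup (possibly $\bG$) that contains $t$ outside its unipotent radical. The Levi factor has type $A_1$, $A_1^2$, $A_1^3$ or $A_2$, and $\sigma$ is transitive on its nodes. In the last case $t$ maps to a transvection of $SU(3,\sqrt q)$, which lies in a $\sigma$-stable $A_1$. So Lemma \ref{L2} or Lemma \ref{wreath} applies.

Finally let $p=2$ and $t\notin\bG$, so that $S$ is twisted. The $2$-element $x$ normalizes a Borel subgroup of $S$ and every parabolic subgroup containing it. A pair of nodes interchanged by $t$ shows that $x$ reduces to $PSL(2,q^2)$, or to $PSU(3,q)$ with $t$ a graph automorphism. In the latter group $C_S(t)\cong SL(2,q)$. By Remark \ref{fieldinv}, $t$ inverts an element $z$ of prime order $r\mid q-1$. The Sylow $r$-subgroups are cyclic and $\sqrt q\equiv\pm1\pmod r$. So $|N_G(\gen z):C_G(z)|=2$, and Lemma \ref{invert}(a) applies.
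\end{proof}

\begin{lem}\label{special}
If $S=G_2(3^f)$, or if $\sigma$ is special, then $x$ is strong.
\end{lem}
\begin{proof}
Let $S=G_2(q)$ with $q=3^f$. Either $t$ lies in the unique class of involutions of $S$, and we put $q_1=q$, or $t$ is a field automorphism, and we put $q_1=\sqrt q$. The group $G_2(q_1)$ has cyclic subgroups of orders $q_1^2\pm q_1+1$, each inverted by an involution. One of these orders has a prime divisor $r\equiv3\pmod4$. The Sylow $r$-subgroups of $S$ are cyclic, so Remark \ref{fieldinv} and Lemma \ref{invert}(a) apply.

Let $S=Sp(4,q)$ with $q\ge4$ even and $\sigma$ special. Suppose that $x$ has type (B). Then $\bG^\sigma={}^2B_2(q)$ has one class of involutions, so by the Lang--Steinberg theorem the pair $(\sigma,t)$ is unique up to conjugacy. Hence $x$ is unique up to conjugacy. The standard special involution of $S$ extends $Sp(4,2)$ to $\Aut(A_6)$, so we may take $x\in M_{10}\setminus A_6$ and use Lemma \ref{L2}.

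In type (C), $x$ is conjugate to a standard automorphism and reduces to $Sp(4,4)$. So let $S=Sp(4,4)$, of order $2^83^25^217$, and suppose that $x$ is not strong. By Remark \ref{fieldinv}, $t$ inverts an element $z$ of order $5$ with $R=C_S(z)\cong5^2$. The group $H=\gen{z,z^x}$ is solvable and $x$-invariant. The only $x$-invariant proper parabolic subgroups are Borel subgroups, whose order is prime to $5$. So $O_2(H)=1$ by the Borel--Tits theorem. It follows that $z$ centralizes the Fitting subgroup of $H$, and hence lies in it. Thus $z^x\in R$, and $x$ normalizes $R$. The same holds for every $C_S(t)$-conjugate of $x$. These conjugates generate a group containing $C_S(t)'\cong A_6$, whereas $N_G(R)$ is solvable. This is a contradiction.

Let $S=F_4(q)$ with $\sigma$ special. In type (C), use the $\sigma$-stable Levi subgroup $B_2$. In type (B), both classes of involutions of $\bG^\sigma={}^2F_4(q)$ meet its subgroup ${}^2B_2(q)\times{}^2B_2(q)$, so $t$ acts nontrivially on a $\sigma$-stable subgroup $B_2$. In both cases $x$ reduces to $Sp(4,q)'$.
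\end{proof}

From now on we may assume that $x$ has type (A).

\subsection{Odd characteristic}
We show that $x$ is strong unless it is exceptional or one of the following holds:
\begin{enumerate}
\item[(W1)] $S=L^\epsilon(d,3)$ with $d$ odd, $x$ is a graph automorphism, and $\dim C_V(\hat t)=1$;
\item[(W2)] $S=\Omega(d,3)$ with $d\ge5$ odd, and $-t$ is a reflection;
\item[(W3)] $S=PSp(d,3)$ with $d\ge4$, and $x$ is the image of an element with eigenvalues $i,-i,1,\dots,1$.
\end{enumerate}
These three cases are treated in Lemma \ref{weak}.

\begin{lem}\label{L3}
If $x\in PGL^\epsilon(3,q)$ is not exceptional, then $x$ is strong.
\end{lem}
\begin{proof}
After scaling, and inverting if necessary, a lift $\hat x$ has eigenvalues $1,i,i$ or $1,i,-i$. In the first case $x$ is a pseudoreflection, so $q\ge5$ and $x$ reduces to $PSL(2,q)$. In the second case $\hat x$ is conjugate into $SO(3,q)$, which suffices if $q\ge5$. In $PSU(3,3)$ it is conjugate into $PSL(2,7)$.

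In $PSL(3,3)$, take $\hat x$ to be a companion matrix. Let $h$ be a companion matrix such that $-h$ has order $13$. Then $\hat x-h$ has rank $1$ and $\det h=-1$. So $\hat x^{-1}h$ is a reflection, and its image $y$ is conjugate to $t$. The element $xy$ has order $13$, and its solvable overgroups have odd order. So $\gen{x,y}$ is not solvable.
\end{proof}

Let $x$ be a graph automorphism of $L^\epsilon(d,q)$. If $\hat t^2=1$, then $V$ is an orthogonal sum of invariant lines on which $\hat t=1$ and invariant planes on which $\hat t=-1$, and both kinds occur. If $\hat t^2=-1$, then $V$ is an orthogonal sum of invariant planes. In this case $x$ interchanges the special linear groups of the two eigenspaces of $\hat t$ in $\bG$.

\begin{lem}\label{graph}
Let $x$ be a graph automorphism of $L^\epsilon(d,q)$ with $\hat t^2=1$. If $q\ge5$ or $S=PSL(4,3)$, then $x$ is strong.
\end{lem}
\begin{proof}
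Choose an isometry $s$, commuting with $x$, that acts as $\pm1$ on each line and has square $-1$ on each plane. (If $\epsilon=-$, each plane has an orthogonal basis $v,\hat xv$, and we let $s$ agree with $\hat x$ on this basis.) Then $xs^{-1}$ is a graph involution whose centralizer is an orthogonal group containing $s$. For $\epsilon=+$ this is the group of the symmetric form $B(v,sw)$. Restricting to one line and one plane, we see that $x$ reduces to $\Omega(3,q)$ if $q\ge5$. In $PSL(4,3)$ there are two lines, and we choose the signs so that the symmetric form has minus type. Then $x$ reduces to $\Omega^-(4,3)\cong PSL(2,9)$.
\end{proof}

\begin{lem}\label{orth}
Let $S=P\Omega^\epsilon(d,q)$ with $d\ge5$. Then $x$ is strong, unless \textup{(W2)} holds, or $S\cong PSU(4,3)$ and $x$ is exceptional.
\end{lem}
\begin{proof}
We use induction on $d$. Lift $x$ to a similarity $\hat x$ whose multiplier $\mu$ is $1$ or a nonsquare. Then $u=\mu^{-1}\hat x^2$ is a nonscalar isometry and $u^2=\pm1$.

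\emph{Case 1: $u^2=1$.} Write $V=V_+\perp V_-$ for the eigenspace decomposition of $u$. The map $\hat x$ is self-adjoint on $V_+$ and skew-adjoint on $V_-$. So $V_-$ is an orthogonal sum of invariant planes $\gen{v,\hat xv}$, all of the same type. If $V_+$ contains an invariant nondegenerate plane of the other type, then $x$ reduces to $\Omega^-(4,q)\cong PSL(2,q^2)$. Assume that it does not.

Suppose that $\mu=1$, so that $V_+$ has an orthogonal basis of eigenvectors. If $q\ge5$, then $x$ reduces to $\Omega(3,q)$. Let $q=3$. The planes in $V_-$ have minus type, so by our assumption all vectors in such a basis have the same norm. If $\dim V_+\ge3$, two of them, say $v$ and $w$, have the same eigenvalue. Replacing them by $v\pm w$ changes their norm, a contradiction. If $\dim V_+=1$, then (W2) holds.

So $V_+$ is a plane of minus type. Let $W$ be the sum of $V_+$ and two planes of $V_-$. If $\hat x$ is scalar on $V_+$, identify each of the three planes with $\F_9$ so that $\hat x$ acts on $W$ as $\mathrm{diag}(\pm1,i,-i)\in GU(3,3)$, and apply Lemma \ref{L3}. Otherwise, after scaling the form, $W$ has an orthonormal basis on which $\hat x$ acts as
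\[ v_1\mapsto v_2\mapsto v_3\mapsto v_4\mapsto v_1,\qquad v_5\mapsto v_6\mapsto-v_5. \]
Indeed, this map has eigenvectors of norm $1$ for the eigenvalues $1$ and $-1$, and its square is $-1$ on their orthogonal complement. So $x$ normalizes the monomial group $2^5{:}A_6$ and reduces to $A_6$.

Suppose that $\mu$ is a nonsquare. Then $V_+$ is an orthogonal space over $\F_q[\hat x]\cong\F_{q^2}$. Its nonsingular lines are invariant $\F_q$-planes, whose type is determined by the square class of the norm. Both types occur if $\dim V_+\ge4$. So $V_+$ is a plane of the same type as the planes in $V_-$, and this is the plus type if $q=3$. With $W$ as before, $x$ reduces to $P\Omega(W)\cong L^\pm(4,q)$, which is $PSL(4,3)$ if $q=3$. Now $\hat x$ is improper on $V_+$ and proper on $W\cap V_-$. So $x$ induces a graph automorphism that normalizes both $A_1$ factors of the centralizer of $t$. Hence $\hat t^2=1$, and Lemma \ref{graph} applies.

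\emph{Case 2: $u^2=-1$.} The map $c=\hat x+\mu\hat x^{-1}$ is self-adjoint, $c^2=2\mu$, and $\hat x=c(1+u)/2$. If $2\mu$ is a square, then $V$ is an orthogonal sum of invariant planes $\gen{v,uv}$ on which $c$ is scalar. Otherwise $V$ is an orthogonal space over $\F_q[c]\cong\F_{q^2}$, and is a sum of such planes over that field. In either case there is an invariant nondegenerate $4$-space over $\F_q$. On it, $u$ is a noncentral element of one of the two $SL(2,q)$ factors of $\Omega^+(4,q)$. So $x$ reduces to $PSL(2,q)$ if $q\ge5$.

Let $q=3$ and $\mu=1$. Then $4\mid d$, and $\ker(u-c)$ is a totally singular $\F_9$-subspace of $\F_3$-dimension $d/2\ge4$. An $\F_9$-plane in it reduces $x$ to $PSL(4,3)\cong P\Omega^+(6,3)$.

Let $q=3$ and $\mu=-1$, so that $c=\pm1$ on each plane. We can identify each plane with $\F_9$ so that $u$ acts as $i$ or as $-i$, as we please. Then $\hat x$ acts as $-c\zeta$ or $-c\bar\zeta$, where $\zeta=1+i$. If $c$ takes both values, we obtain an element of $GU(3,3)$ with three distinct eigenvalues, and Lemma \ref{L3} applies. If $c$ is scalar and $d\ge8$, we obtain an element with eigenvalues $\pm(\zeta,\zeta,\bar\zeta,\bar\zeta)$. It induces a nonexceptional automorphism of $PSU(4,3)\cong P\Omega^-(6,3)$. If $c$ is scalar and $d=6$, then $x$ centralizes $SU(3,3)$ and is a pseudoreflection in $PGU(4,3)$.
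\end{proof}

\begin{lem}\label{LUS}
Let $S=L^\epsilon(d,q)$ or $PSp(d,q)$. Then $x$ is strong, unless it is exceptional or \textup{(W1)} or \textup{(W3)} holds.
\end{lem}
\begin{proof}
Lemma \ref{orth} covers $d=4$, since (W2) and (W3) describe the same class in $\Omega(5,3)\cong PSp(4,3)$.

Let $x$ be a graph automorphism of $L^\epsilon(d,q)$. By the decomposition preceding Lemma \ref{graph}, $x$ reduces to a graph automorphism of $L^\epsilon(4,q)$ unless $\hat t^2=1$ and $\dim C_V(\hat t)=1$. In that case Lemma \ref{graph} applies or (W1) holds.

Let $x\in PGL^\epsilon(d,q)$ be nonexceptional, with $d\ge5$. The eigenvalues of a lift lie in a coset of $\gen i$. Any multiset of them that is stable under $a\mapsto a^{\epsilon q}$ is afforded by an invariant summand of $V$, nondegenerate if $\epsilon=-$. Choose eigenvalues $a,b$ with $a^2\ne b^2$. The union of their orbits has at most $4$ elements. If it has only $2$, add further orbits to reach dimension $3$ or $4$. This can be done without obtaining a pseudoreflection, unless $x$ is one, in which case $q\ge5$. Now use Lemmas \ref{L3} and \ref{orth}.

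Let $S=PSp(d,q)$ with $d\ge6$, and define $\hat x$, $\mu$ and $u$ as in Lemma \ref{orth}. If $u^2=-1$, the argument of Case 2 gives an invariant nondegenerate $4$-space. So $x$ reduces to $PSp(4,q)$, where it is not of type (W3).

Suppose that $u^2=1$. If $\mu=1$, then $V$ is an orthogonal sum of invariant planes with eigenvalues $(1,1)$, $(-1,-1)$ or $(i,-i)$. For $q\ge5$ we again reduce to $PSp(4,q)$. If $\mu$ is a nonsquare, then $V_-$ is a sum of invariant planes and $V_+$ is a symplectic space over $\F_q[\hat x]\cong\F_{q^2}$. In the cases that remain, unless (W3) holds, there is therefore an invariant nondegenerate $6$-space on which the eigenvalues are
\[ \nu,\ \pm i\nu,\ \nu',\ \pm i\nu',\qquad\text{where }\nu\nu'=\mu\text{ and }\nu^2=\pm\mu. \]
Here either $\nu\in\F_q$ or $\nu^q=\nu'$. Semisimple classes of the conformal symplectic group are determined by the multiplier and the eigenvalues. So $x$ normalizes a subgroup $SL(3,q)$ or $SU(3,q)$ respectively, and acts on it as an element with eigenvalues $1,i,-i$. Apply Lemma \ref{L3}.
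\end{proof}

\begin{lem}\label{exodd}
If $S$ is an exceptional group of Lie type in odd characteristic, then $x$ is strong.
\end{lem}
\begin{proof}
The groups ${}^2G_2(q)$ have no automorphisms of order $4$. The group ${}^3D_4(q)$ has a subgroup $G_2(q)$ of odd index, and so reduces to that case. By Lemma \ref{special} we may assume that $S\ne G_2(3)$. Let $\delta=\pm1$ satisfy $q\equiv\delta\pmod4$.

Suppose first that $x\in\bG$. Let $T$ be an $F$-stable maximal torus of $C=C_{\bG}(x)^\circ$, and define $\deg\alpha\in\mathbb Z/4$ by $\alpha(x)=i^{\deg\alpha}$ for each root $\alpha$. If $F$ acts on the character group as $q\phi$, then $\tau=\delta\phi$ preserves degrees. We use the alcove description of semisimple elements, due to Borel, de Siebenthal and Kac. Represent $x$ by a point $v$ of the real cocharacter space. Some affine map with linear part $\tau$ fixes $v$ and permutes the alcoves. The reflections fixing $v$ generate a copy of $W(C)$, which is transitive on the alcoves at $v$. After twisting $T$ by an element of $W(C)$, we may therefore assume that $\tau$ permutes the nodes of an extended Dynkin diagram.

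Some node $\alpha$ has odd degree, because $t\ne1$. If $\tau$ moves $\alpha$, then its orbit consists of $k\ge2$ pairwise nonadjacent nodes, and $x$ reduces to $PSL(2,q^k)$. If $\tau$ fixes $\alpha$ and $q\ge5$, then $x$ reduces to $PSL(2,q)$. So let $q=3$, with $\alpha$ fixed.

In type $E_n$, take the path from $\alpha$ to the branch node, together with the neighbours of the branch node. This is a $\tau$-stable subdiagram of type $D_k$ with $k\ge4$. So $x$ reduces to $P\Omega^\pm(2k,3)$ or ${}^3D_4(3)$.

In type $F_4$ we have $\tau=1$. If some long root has odd degree, then $x$ reduces to $P\Omega^+(8,3)$. Otherwise we can choose coordinates so that the short roots of odd degree are $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$. Then $\sum_j\deg e_j=2$, so we may assume that $\deg e_1=2$. The roots $\frac12(e_1\pm(e_2+e_3+e_4))$ span a subsystem $A_2$ in which no root has degree $0$. So Lemma \ref{L3} applies.

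Finally let $\bG=E_6$ and $x\notin\bG$. Let $\gamma$ be a graph involution that commutes with $F$ and has centralizer $F_4$. Then $x$ is $\bG$-conjugate to $\gamma s$ for some $s\in F_4$ of order $4$. We may take $s$ in a maximal torus of $F_4(q)$ of order $(q-\delta)^4$. The group $C_{\bG}(x)$ is connected, because $\gamma$ inverts the centre of the simply connected cover, which has odd order. So $x$ is $\bG^F$-conjugate to $\gamma s$, and $x$ reduces to $F_4(q)$.
\end{proof}

\begin{lem}\label{weak}
In cases \textup{(W2)} and \textup{(W3)}, $x$ is good. In case \textup{(W1)}, there is an involution $y\in G$ such that $\gen{x,y}$ is not solvable.
\end{lem}
\begin{proof}
Consider first $S=\Omega(5,3)\cong PSp(4,3)$, where $x$ lies in class $4A$. In the character sum for the structure constant of $(2B,4A,9A)$, only the characters of degrees $1$, $5$ and $10$ contribute, and the sum is $1+\frac15+\frac25$. So $xy$ has order $9$ for some involution $y\in S$. The maximal subgroups with elements of order $9$ are the parabolic subgroups $3^{1+2}_+{:}2A_4$ and $3^3{:}S_4$. The $2$-elements of the first generate $3^{1+2}_+{:}Q_8$, which has no element of order $9$. The second fixes a singular point of the orthogonal module, and $x$ fixes none. Hence $\gen{x,y}=S$.

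For general $d$, choose an invariant nondegenerate subspace $W$, of dimension $5$ in (W2) and $4$ in (W3), on which $x$ acts as above. In (W2), extend $y$ by the identity on $W^\perp$. In (W3), lift $y$ to $Sp(W)$, and extend it by an element of $Sp(W^\perp)$ with the same scalar square.

In (W1), let $d=3$ and put $r=13$ or $7$ according as $\epsilon=+$ or $-$. Consider the structure constant in $G=S.2$ for the outer involutions, the class of $x$, and a class of elements of order $r$. Only the extensions of the trivial and Steinberg characters contribute, and the sum is $2(1\pm\frac13)\ne0$. So $xy$ has order $r$ for some outer involution $y$. The solvable overgroups of $xy$ lie in $r{:}6$, which has no element of order $4$. So $\gen{x,y}$ is not solvable. For $d>3$, take an invariant nondegenerate $3$-space containing $C_V(\hat t)$, and extend $y$ by a graph involution of its orthogonal complement. The result lies in $G$, because $|\mathrm{Out}(S)|=2$.
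\end{proof}

\subsection{Characteristic 2}
We show that $x$ is good whenever $S\not\cong G_2(2)'$. (The group $G_2(2)'\cong PSU(3,3)$ has been treated above.) Let $(x,S)$ be a counterexample with $|S|$ minimal. Then $x$ has type (A), and so $t\in S$. The sections used below come from Levi subgroups or from quasisimple subgroups with centre of odd order, so involutions always lift. By the previous lemmas, $S$ is not $PSL(2,q)$, $Sp(4,2)'$, $PSL(4,2)\cong A_8$ or $PSU(4,2)\cong\Omega(5,3)$.

\begin{lem}
$S$ is not a classical group.
\end{lem}
\begin{proof}
If $S=L^\epsilon(3,q)$, then $t$ is a transvection and inverts an element $z$ of prime order $r\mid q+\epsilon$. The Sylow $r$-subgroups are cyclic and $|N_G(\gen z):C_G(z)|=2$, contrary to Lemma \ref{invert}(a).

Every element of $Sp(d,q)$ lies in a subgroup $O^\pm(d,q)$, by \cite{Dye}. So $S$ is not symplectic, by minimality, or by Lemmas \ref{L2} and \ref{wreath} if $d=4$.

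Let $S=\Omega^\pm(d,q)$ with $d\ge6$, which includes $L^\pm(4,q)$, and regard $x$ as an isometry. Let $0\ne v\in C_V(x)$. If $v$ is nonsingular, then $x$ reduces to $Sp(d-2,q)$. So $v$ is singular. Then $t$ is trivial on $v^\perp/\gen v$, by minimality, or by Lemmas \ref{L2} and \ref{wreath} if $d=6$. This forces $\dim[V,t]\le2$ and $v\in[V,t]$. Thus $C_V(x)\le[V,t]=(x-1)^2V$, so every Jordan block of $x$ has size at least $3$. It follows that $x=J_3\oplus J_3$. This element corresponds to $J_3\oplus J_1$ in $SL^\pm(4,q)$, and $q\ge4$. So $x$ reduces to $L^\pm(3,q)$.

Let $S=L^\epsilon(d,q)$ with $d\ge5$, and let $x$ be a graph automorphism. Put $V_0=C_V(\hat t)$ if $\epsilon=+$, and $V_0=C_V(\hat x)$ if $\epsilon=-$. Then $V_0$ spans $C_V(\hat t)$, and the form restricts to a symmetric bilinear form on $V_0$ whose radical spans $[V,\hat t]$. For $0\ne v\in V_0$, the element $x$ normalizes the stabilizer of the pair $\gen v,v^\perp$. If $v$ is nonisotropic, then $x$ reduces to $L^\epsilon(d-1,q)$. Such a $v$ exists if $d$ is odd, since the form on $V_0$ then has odd rank. Otherwise $d\ge6$, and we take an isotropic $v$, chosen outside $[V,\hat t]$ if $\dim[V,\hat t]\le2$. As before, $t$ is nontrivial on $v^\perp/\gen v$, and $x$ reduces to $L^\epsilon(d-2,q)$.

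So $x\in S$. If $\epsilon=+$, then $x$ acts as $J_3$ on some invariant subspace and reduces to $PSL(3,q)$. If $\epsilon=-$, then $V$ is an orthogonal sum of Jordan blocks \cite{Wall}. A block $J_4$, or a pair of blocks $J_3\oplus J_1$, reduces $x$ to $PSU(4,q)$. A pair $J_3\oplus J_3$ contains a totally isotropic invariant subspace on which $x$ acts as $J_3$, and reduces $x$ to $PSL(3,q^2)$. A single block $J_3$ suffices if $q\ge4$. Hence $q=2$ and $x$ has a summand $J_3\oplus J_2$. By minimality $S=PSU(5,2)$, and $x$ lies in class $4B$.

In the character sum for $(2B,4B,11A)$, only the characters of degrees $1$, $10$ and $1215$ contribute, and the sum is $1+\frac4{10}+\frac{27}{1215}$. So $xy$ has order $11$ for some involution $y\in S$. The solvable overgroups of $xy$ have odd order, so $x$ is good.
\end{proof}

\begin{lem}
$S$ is not ${}^2B_2(q)$, ${}^3D_4(q)$ or ${}^2F_4(q)'$.
\end{lem}
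\begin{proof}
In ${}^2B_2(q)$, apply Lemma \ref{invert}(a) to an element of prime order dividing $q-1$.

The group ${}^3D_4(q)$ has two classes of involutions and three classes of elements of order $4$. The latter have centralizers of orders
\[ 2q^8(q^2+q+1),\qquad 2q^8(q^2-q+1),\qquad q^6; \]
see \cite{DM,Spa}. The first two classes meet the subsystem subgroups $SL(3,q)$ and $SU(3,q)$, which are centralized by tori of orders $q^2+q+1$ and $q^2-q+1$. This disposes of them, except for the second class when $q=2$. That class is the only one whose centralizer order is divisible by $3$. So it contains the elements of type (W1) in $G_2(2)\cong PSU(3,3).2$, and Lemma \ref{weak} gives a suitable $y\in G_2(2)\le S$.

In the third class, $x$ has Jordan form $J_4\oplus J_4$ in $D_4$, so $t$ is not a long root element. Hence $|C_S(t)|=q^{10}(q^2-1)$, and $t$ inverts an element $z$ of order $q^4-q^2+1$. The solvable overgroups of $z$ lie in $\gen z{:}4$ by \cite{Kl}. Lemma \ref{invert}(b) now gives $|C_S(t)|\le2q^6$, which is false.

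Let $S={}^2F_4(q)'$ and $A={}^2F_4(q)$, so that $x\in A$. By \cite{Sh}, $A$ has two classes of involutions, and
\begin{equation}\label{cent}
|C_A(x)|\le2q^7(q-1)(q^2+1).
\end{equation}
If $t$ is not $2$-central, then $|C_A(t)|=q^{10}(q^2-1)$, and $t$ inverts an element $z$ of order $q^2+\sqrt{2q^3}+q+\sqrt{2q}+1$. The solvable overgroups of $z$ lie in $\gen z{:}12$ by \cite{Malle,Atlas}. Lemma \ref{invert}(b) gives $|C_A(t)|\le2|C_A(x)|$, contrary to \eqref{cent}.

So $t$ is $2$-central. Then there is a subgroup $K\times K'$ of $A$ with $t\in K$ and $K\cong K'\cong{}^2B_2(q)$. Let $z\in K$ be inverted by $t$ and have prime order $r\mid q+\sqrt{2q}+1$. Then $r\ge5$ and $C_A(z)=C_K(z)\times K'$. For an involution $s\in K'$, the element $tzs$ is an involution of $S$. So $H=\gen{x,tzs}=\gen{x,z,s}$ is solvable.

Suppose that $O_2(H)=1$. For primes $\ell\ge5$, the Sylow $\ell$-subgroups of $A$ are abelian, and their fusion is controlled by a $\{2,3\}$-group. The Sylow $3$-subgroups have rank $2$, so their subgroups have no automorphism of order $r$ \cite[5.4.15]{Gor}. Hence $z$ centralizes the Fitting subgroup of $H$, and so $z\in O_r(H)$. Thus $z^x$ lies in $C_A(z)$. It is inverted by $t$, so it lies in $C_K(z)$. Therefore $x$ normalizes $\gen z$ and $K'$.

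If instead $O_2(H)\ne1$, then $H$ lies in a maximal parabolic subgroup $P$. Since $z\in P$, its Levi factor has type ${}^2B_2(q)$.

For $q\ge8$ it follows that $x$ reduces to $K=C_A(K')$ or to this Levi factor. So $q=2$ and $K'\cong5{:}4$. Now $P$ is the centralizer of an involution. This involution commutes with $z$ and $s$, so it is $s$. Hence $x$ either normalizes $K'$ or centralizes every involution of $K'$. In both cases $x$ normalizes $O_5(K')$. The same is true of every $C_A(t)$-conjugate of $x$, so all these conjugates lie in $C_K(t)\times K'\cong4\times5{:}4$. This group contains only $12$ square roots of $t$. But $|C_A(t)|=20480$, so \eqref{cent} gives at least $16$ conjugates.
\end{proof}

\begin{lem}
$S$ is not $G_2(q)$, $F_4(q)$, $E_6^\epsilon(q)$, $E_7(q)$ or $E_8(q)$.
\end{lem}
\begin{proof}
Let $S=G_2(q)$ with $q\ge4$. If $t$ is not a long root element, then it inverts a torus of order $q^2+q+1$. This torus has index $6$ in its normalizer, and Lemma \ref{invert}(a) applies to a prime divisor $r\ge5$ of its order. So in $G_2(q)$ we may assume that $t$ is a long root element. In $F_4(q)$ we may assume, after applying a special automorphism, that $t$ is not a short root element. The list of involutions in \cite{AS} then shows, in all cases, that $t$ normalizes but does not centralize an $F$-stable subgroup $\bK$ of type $A_1$ generated by two long root subgroups. In $G_2$ we take one of these root subgroups to contain $t$.

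Put $\bM=\gen{\bK,\bK^x}$. This is a connected subgroup stable under $F$ and $x$, and $t$ acts nontrivially on $\bM/R_u(\bM)$. We claim that $\bM\ne\bG$. For $F_4$, $E_6$, $E_7$, $E_8$, a long root subgroup has commutator space of dimension $6$, $6$, $12$, $58$ on the module of dimension $26$, $27$, $56$, $248$ respectively. So four long root subgroups cannot generate $\bG$. For $G_2$, the group $\bM$ is generated by three long root subgroups, each with commutator space of dimension $2$ on the $7$-dimensional Weyl module. This proves the claim.

We next show that $x$ and $\bK^F$ normalize a nontrivial $2$-subgroup of $S$. If $R_u(\bM)\ne1$, take $R_u(\bM)^F$. Otherwise $\bM$ is semisimple. The group $\bK$ is normalized by the centralizer of its maximal torus, and hence by a maximal torus of $\bM$. So $\bK$ lies in one simple factor of $\bM$. Thus $\bM$ is simple or $\bM=\bK\times\bK^x$. By minimality and Lemma \ref{wreath}, we have $q=2$, and $\bM$ has type $A_1$, $A_1A_1$, $A_2$ or $G_2$.

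By \cite[\S2]{LS}, a simple connected subgroup generated by long root subgroups is a subsystem subgroup or the centralizer in one of a graph automorphism. So $\bM$ is a long root subsystem subgroup, or a subgroup $G_2$ of a long root $D_4$. In each case $C_{\bG}(\bM)$ contains a subgroup of type $A_1$. Hence $C_S(\bM)$ has even order, and we take an $x$-invariant Sylow $2$-subgroup of it.

By the Borel--Tits theorem, $\bK^F$ lies in an $x$-invariant proper parabolic subgroup $P$ of $S$. So $t$ acts nontrivially on some component of the Levi factor of $P$. If $x$ normalizes this component, then it is not $SL(2,2)$, which has no automorphism of order $4$. It is then nonsolvable, contrary to minimality. Otherwise $S=E_6(q)$ and $x$ interchanges two components lying in the subdiagram $A_5$. Now $x$ normalizes a Borel subgroup of $P$, and hence the corresponding parabolic subgroup of type $A_5$. So $x$ reduces to $PSL(6,q)$, a final contradiction.
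\end{proof}

\subsection{Elements of larger order}\label{larger}
We have proved Theorem \ref{inv} for elements of order $4$. An element of order divisible by $4$ has a power of order $4$, so it remains to treat the case in which this power is exceptional.

\begin{lem}\label{power}
Let $S=PSU(d,3)$ and $x\in\Aut(S)$. Suppose that $\gen x$ properly contains $\gen\rho$, where $\rho$ is a pseudoreflection of order $4$. Then $\gen{x,y}$ is nonsolvable for some involution $y\in S\gen x$.
\end{lem}
\begin{proof}
We have $S\gen\rho=PGU(d,3)$. Let $e$ be a vector of norm $1$ spanning the centre of $\rho$. A semilinear isometry fixing $\gen e$ inverts $\rho$. So $x$ lifts to some $\hat x\in GU(d,3)$ fixing $e$, and $\hat x$ is not scalar on $e^\perp$. A sesquilinear form on $e^\perp$ that vanishes at $(w,w)$ for all isotropic $w$ is a multiple of the given form. Hence there is an isotropic $w\in e^\perp$ with $(w,\hat xw)\ne0$.

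Put $f=w-e$. Then $f$ and $e-f$ have norm $1$, and the reflection $y$ in $e-f$ interchanges $e$ and $f$. The group $\gen{x,y}$ contains pseudoreflections of order $4$ with centres $e$, $f$ and $\hat xf$. These vectors span the nondegenerate $3$-space $\gen e\perp\gen{w,\hat xw}$. The three pseudoreflections act irreducibly on it, because $(e,f)=(e,\hat xf)\ne0$. They do not generate a monomial group, since pseudoreflections of order $4$ in a monomial group are diagonal and so commute. The only irreducible primitive maximal subgroup of $PSU(3,3)$ is $PSL(2,7)$, and it contains no pseudoreflection of order $4$. So they induce $PSU(3,3)$.
\end{proof}

The proof of Theorem \ref{inv} is now complete.

\section{Proof of Theorem \ref{conj}}

By Theorem \ref{inv}, we may assume that the socle $S$ is sporadic and that $x$ has order $4$. Fawcett, M\"uller, O'Brien and Wilson \cite[Theorem 1.3]{FMOW} show that two $S$-conjugates of $x$ generate $S\gen x$, unless $x$ lies in class $4A$ of $HS$ or in class $4D$ of $HN{:}2$.

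The subgroup $PSU(3,5){:}2$ of $HS$ contains graph automorphisms of order $4$ that centralize $SL(2,5)$. They lie in $4A$, which is the only class of elements of order $4$ whose centralizer order is divisible by $5$. Lemma \ref{graph} applies to them.

A $4$-cycle in the subgroup $S_{12}$ of $HN{:}2$ centralizes an element of order $7$. The only class of elements of order $4$ with this property is $4D$. So Lemma \ref{alt} applies, and Theorem \ref{conj} follows.

\section{Proof of Theorem \ref{all}}

\begin{lem}\label{pairs}
Let $L$ be a nonabelian simple group and $a,b\in\Aut(L)$. If each of $a$ and $b$ is exceptional or has order at most $2$, then $\gen{a,b}$ is solvable.
\end{lem}
\begin{proof}
Suppose that both are exceptional. Two root subgroups as in (a) generate a $3$-group or $SL(2,3)$, by the Bruhat decomposition. Two pseudoreflections or transvections in $GU(d,q)$, $q\le3$, act trivially on $V/W$, where $W$ is spanned by their centres. On $W$ they induce a triangular group or a subgroup of the solvable group $GU(2,q)$. This covers all pairs, because (a) and (b) describe the same elements of $PSp(4,3)\cong PSU(4,2)$.

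If $a$ is exceptional and $b^2=1$, then $\gen{a,a^b}$ is solvable and has index at most $2$ in $\gen{a,b}$. If $a^2=b^2=1$, then $\gen{a,b}$ is cyclic or dihedral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
We may assume that $R(G)=1$. Suppose that $\gen{x,x^g}$ is always solvable, and let $L$ be a component. If $x$ does not normalize $L$, then $x^2$ centralizes $L$ by \cite[Lemma 1]{G1}. Otherwise let $a$ be the automorphism of $L$ induced by $x$, and apply Theorems \ref{guest} and \ref{conj} to the powers of $a$ in $L\gen a$. The order of $a$ is not divisible by $6$, by $9$, or by a prime $p\ge5$. If it is $3$, or is divisible by $4$, then $a$ is exceptional. In the remaining cases $a^2=1$.

Conversely, suppose that $x$ satisfies the stated condition, and put $H=\gen{x,x^g}$. Both generators act on the set of components as permutations of order at most $2$. So $H$ induces a solvable permutation group on this set. As $H$ acts faithfully on the product of the components, it suffices to show that $N_H(L)$ induces a solvable group on each component $L$.

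Consider the Schreier graph of the $H$-orbit of $L$. It is either a cycle with no loops, or a path with exactly two loops. If one of the two generators moves a component, then its square centralizes that component. So the Schreier generators show that the group induced on $L$ is cyclic in the first case. In the second case it is generated by two automorphisms, one from each loop. Each of these is exceptional or has order at most $2$, so Lemma \ref{pairs} applies.
\end{proof}

Corollary \ref{twelve} follows. Indeed, exceptional automorphisms have order $3$ or $4$, and the product of the components of $G/R(G)$ has trivial centralizer.

\begin{remark}
Theorem \ref{all} settles the question for two conjugates completely. For the stronger question, with an involution as second generator, two cases are not decided here. One is the analogue of Theorem \ref{inv} for sporadic socles, which is a finite problem. The other concerns elements whose order is a power of $3$ or twice a power of $3$.
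\end{remark}

\end{document}
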